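\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The moment problem for free convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for moment determinacy of a freely infinitely divisible measure, of its free convolution with an arbitrary measure, and of a free convolution power. The condition is density of the polynomials in the Bergman space of an explicit planar set. The proof uses an extension of the Jacobi operator to the full Fock space. As an application we construct a free convolution semigroup that changes from determinate to indeterminate at any prescribed time.
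\end{abstract}

\maketitle

\section{Introduction}
A measure with finite moments is called determinate if no other measure on $\R$ has the same moments. It is a classical problem to decide how this property behaves under convolution. Berg \cite{B85} showed that $\mu*\mu$ can be indeterminate while $\mu$ is determinate, and in \cite{B00} he studied infinitely divisible solutions of indeterminate moment problems. He also found a semigroup for the multiplicative convolution that is Stieltjes determinate exactly up to time $2$ \cite{B05}. Such threshold times were investigated further by Patie and Vaidyanathan \cite{PV}.

In this paper we consider these questions for the free additive convolution $\boxplus$. Free convolution is often handled through moments or free cumulants, and for unbounded supports one then needs to know whether these determine the measure. The \emph{existence} of moments of freely infinitely divisible measures is well understood, see Benaych-Georges \cite{BG} and Kitagawa \cite{Ki}. We are not aware of an earlier treatment of their determinacy, for which only the general tests of moment theory seem to be available.

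We solve the determinacy problem for $\mu\boxplus\nu$, where $\nu$ is freely infinitely divisible, and for the powers $\mu^{\boxplus t}$, $t>1$, which include $\mu\boxplus\mu$. No assumption is made except that all moments exist. In each case there is an explicit finite measure $\rho$ such that determinacy is equivalent to density of the polynomials in the Bergman space of
\[
U_\rho=\Big\{w\in\C \ \Big|\ \int\frac{d\rho(x)}{|w-x|^2}>1\Big\}.
\]
If the infinitely divisible measure $\nu$ has compact support, the answer depends on $\nu$ only through its variance. We also show that it really does depend on the variance: for every $t_0>0$ there is a determinate $\mu$ whose free convolution with the semicircle law of variance $t$ is determinate for $t<t_0$ and indeterminate for $t>t_0$. The same happens for a free convolution semigroup starting at $\delta_0$. We do not treat $\mu\boxplus\nu$ for a completely arbitrary pair of measures.

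The closest earlier work is that of Biane \cite{Bi1}, whose description of free convolution with a semicircle law is used throughout. Ho and Zhong \cite{HZ} identified the closure of $U_\rho$ as the support of the Brown measure of the sum of a self-adjoint and a circular element. The Fock space operator that we use is the standard model for free white noise of Glockner, Sch\"urmann and Speicher \cite{GSS} with the vacuum removed, and the isometry in Lemma \ref{lem:isometry} is a version of Biane's free Segal--Bargmann transform \cite{Bi2}.

The paper is arranged as follows. Section \ref{sec:prelim} collects the facts that we need about moment problems and free convolution. In Section \ref{sec:J} the Jacobi operator is realized inside the Fock space by means of divided differences, which gives a norm on the polynomials. In Section \ref{sec:comparison} this norm is compared with the Bergman norm of $U_\rho$. One of the two estimates loses a little on the domain, and this loss is removed in Section \ref{sec:evaluations}. Section \ref{sec:criterion} contains the criterion for determinacy, and Section \ref{sec:time} the example of time dependence.

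\subsection{Notations and conventions}
$\M$ is the set of nonzero finite positive measures on $\R$ with finite moments of all orders, and $\C^+$ is the open upper half-plane. We write $w=u+iy$ and $\langle w\rangle=1+|w|$. Area measure is denoted by $dA$, and $\|f\|_U^2=\int_U|f|^2dA$. For an open set $U$, not necessarily connected, $A^2(U)$ is the space of holomorphic functions on $U$ with $\|f\|_U<\infty$. Polynomials have complex coefficients. The constant $C$ may change from line to line, but never depends on the polynomial being estimated.

\section{Preliminaries}\label{sec:prelim}
In this section we state the known results that are used later on.

\subsection{The moment problem}
For $\la\in\M$\providecommand{\la}{\lambda} let $G_\lambda(z)=\int(z-x)^{-1}d\lambda(x)$ and $F_\lambda=1/G_\lambda$. The following results can be found in \cite[Chapters 2--4]{Ak}.
\begin{enumerate}
\item[(M1)] $\lambda$ is determinate if and only if multiplication by $x$, defined on the polynomials, is essentially self-adjoint in their closure in $L^2(\lambda)$.
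\item[(M2)] (M.~Riesz) If $\lambda$ is indeterminate, then $|q(z)|\le Ce^{|z|}\|q\|_{L^2(\lambda)}$ for all polynomials $q$ and all $z\in\C$.
\item[(M3)] (Hamburger--Nevanlinna) A holomorphic function $G:\C^+\to-\C^+$ is of the form $G_\lambda$ with $\lambda\in\M$ if and only if it has an asymptotic expansion $\sum_{n\ge0}s_nz^{-n-1}$, with real coefficients, as $z\to\infty$ nontangentially. The $s_n$ are the moments of $\lambda$.
\end{enumerate}
By (M3), the relation $z-F_\lambda(z)=G_\sigma(z)$ is a bijection between the centered probability measures $\lambda\ne\delta_0$ in $\M$ and the measures $\sigma\in\M$. The two moment sequences determine each other, so $\lambda$ is determinate if and only if $\sigma$ is.

\subsection{Free convolution}
For a probability measure $\mu$ the function $F_\mu$ is injective in truncated sectors at $i\infty$, and the Voiculescu transform $\varphi_\mu(z)=F_\mu^{-1}(z)-z$ determines $\mu$. Free convolution is characterized by $\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu$ \cite{BV}, and for $t>1$ there is a probability measure $\mu^{\boxplus t}$ with Voiculescu transform $t\varphi_\mu$ \cite{BB}. By Maassen's theorem \cite{Ma} and (M3), the centered freely infinitely divisible measures in $\M$, other than $\delta_0$, are the measures $\nu_\tau$ given by
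\[
\varphi_{\nu_\tau}=G_\tau,\qquad \tau\in\M.
\]
The variance of $\nu_\tau$ is $\tau(\R)$, and $\ga_t=\nu_{t\delta_0}$ is the semicircle law. Translations do not affect determinacy, so it is no restriction to consider centered measures.

For $\rho\in\M$ we define
\[
g_\rho(w)=\int\frac{d\rho(x)}{|w-x|^2},\qquad v(u)=\inf\{y>0\mid g_\rho(u+iy)\le1\},\qquad H(w)=w+G_\rho(w).
\]
Then $v^2\le\rho(\R)$, and
\[
U_\rho=\{w\mid g_\rho(w)>1\}=\{u+iy\mid |y|<v(u)\}.
\]
This set is open and increases with $\rho$. It contains $\rho$-almost every $x$, because $g_\rho(x)=\infty$ for $\rho$-almost every $x$.

Write $\rho=t\mu$ with $\mu$ a probability measure, and set $\hat\rho=t\,(\mu\boxplus\ga_t)$. Biane \cite{Bi1} proved the following facts, see also \cite[Section 2]{HZ}. The function $v$ is continuous. The function $H$ maps $\{u+iy\mid y>v(u)\}$ conformally onto $\C^+$, and it extends to a homeomorphism of the closures. Its inverse $\om=\om_\rho$ satisfies
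\begin{equation}\label{eq:omega}
z-\om(z)=G_\rho(\om(z))=G_{\hat\rho}(z).
\end{equation}
Finally, $\psi(u)=H(u+iv(u))$ is an increasing homeomorphism of $\R$, and $\hat\rho$ has density $v(u)/\pi$ at the point $\psi(u)$. Inverting the asymptotic expansion of $H$ we see that $\hat\rho\in\M$.

\section{The operator $J$}\label{sec:J}
In this section we realize the Jacobi operator of $\hat\rho$ as a restriction of an explicit operator on a larger Hilbert space, and we express determinacy of $\hat\rho$ in terms of this realization.

Fix $\rho\in\M$. On the finite sequences of polynomials in $\bigoplus_{j\ge1}L^2(\rho^{\otimes j})$ define
\[
(Xf)_j(x_1,\dots,x_j)=x_1f_j(x_1,\dots,x_j)+f_{j-1}(x_2,\dots,x_j)+\int f_{j+1}(x,x_1,\dots,x_j)\,d\rho(x),
\]
where $f_0=0$. The last two terms are bounded operators of norm $\rho(\R)^{1/2}$ that are adjoint to each other, so $X$ is symmetric. We identify a polynomial $p$ with the sequence of its divided differences $p[x_1,\dots,x_j]$, $j\ge1$.

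\begin{Def}
For a polynomial $p$ we set
\[
\|p\|_\rho^2=\sum_{j=1}^{\deg p+1}\int|p[x_1,\dots,x_j]|^2\,d\rho^{\otimes j},
\]
\[
(Tp)(w)=\int\frac{p(w)-p(x)}{w-x}\,d\rho(x),\qquad (Jp)(w)=wp(w)+(Tp)(w).
\]
\end{Def}

By the Leibniz rule for divided differences, the first two terms of $X$ act on $p$ as multiplication by $w$. The third term acts as $T$. So $J$ is a restriction of $X$. In particular $J$ is symmetric, and $\|Tp\|_\rho\le\rho(\R)^{1/2}\|p\|_\rho$.

\begin{lemma}\label{lem:isometry}
The map $q\mapsto q(J)1$ is a bijection of the polynomials, and $\|q(J)1\|_\rho=\|q\|_{L^2(\hat\rho)}$.
\end{lemma}
\begin{proof}
The map is bijective because $J^n1$ is monic of degree $n$. Replace $\om(z)$ by its asymptotic series, and regard $k(w)=(\om(z)-w)^{-1}$ as a formal power series in $1/z$ whose coefficients are polynomials in $w$. Then $wk=\om k-1$ and $Tk=G_\rho(\om)k$. By \eqref{eq:omega} this gives $(z-J)k=1$, that is,
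\begin{equation}\label{eq:generating}
\frac1{\om(z)-w}=\sum_{n\ge0}(J^n1)(w)\,z^{-n-1}.
\end{equation}
We integrate with respect to $\rho$ and use \eqref{eq:omega} again. Since $\langle p,1\rangle_\rho=\int p\,d\rho$, we obtain $\langle J^n1,1\rangle_\rho=\int x^nd\hat\rho$. The result follows from the symmetry of $J$.
\end{proof}

\begin{prop}\label{prop:alternative}
\begin{enumerate}[(i)]
\item If $\hat\rho$ is determinate and $|\Im\zeta|>\rho(\R)^{1/2}$, there are polynomials $r_n$ with $r_n(\zeta)=1$ and $\|r_n\|_\rho\to0$.
\item If $\hat\rho$ is indeterminate, then $|p(w)|\le Ce^{|w|}\|p\|_\rho$ for all polynomials $p$ and all $w\in\C$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By (M1) the closure $\bar J$ is self-adjoint in the completion of the polynomials. We have
\[
J-T-\zeta=\big(1-T(\bar J-\zeta)^{-1}\big)(J-\zeta),
\]
and the first factor is invertible. So the range of $J-T-\zeta$ is dense. This range is the kernel of evaluation at $\zeta$, which is therefore an unbounded functional.

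(ii) Let $p=q(J)1$ with $\|p\|_\rho=1$. For $\zeta\notin\R$ set $z=H(\zeta)$, write $q(x)=q(z)+(x-z)q_1(x)$, and let $p_1=q_1(J)1$. Evaluating $p=q(z)+(J-z)p_1$ at $\zeta$ gives
\[
p(\zeta)=q(z)-\int\frac{p_1(x)}{\zeta-x}\,d\rho(x).
\]
We have $|q_1(x)|\le|q(x)|+|q(z)|$ if $|x-z|\ge1$, and $|q_1(x)|\le2\max_{|\xi-z|\le1}|q(\xi)|$ otherwise. By (M2),
\[
\|p_1\|_{L^2(\rho)}\le\|p_1\|_\rho=\|q_1\|_{L^2(\hat\rho)}\le Ce^{|z|}.
\]
Since $|z|\le|\zeta|+\rho(\R)/|\Im\zeta|$, there is a constant $C_1$ such that
\[
\log|p(\zeta)|\le|\zeta|+C_1+C_1/|\Im\zeta|.
\]
This proves the estimate for $|\Im w|\ge1$.

For $w=u+iy$ with $|y|<1$, consider the square with vertices $u\pm2$ and $u\pm2i$. The function $\ell(\zeta)=\Re\big((\zeta-u+2)^{-1}+(u+2-\zeta)^{-1}\big)$ is positive and harmonic in the square, it is at least $1/(2|\Im\zeta|)$ on the sides, and $\ell(w)\le1$. The subharmonic function $\log|p|-2C_1\ell$ is bounded above, so the two real vertices can be ignored in the maximum principle. This gives $\log|p(w)|\le|u|+2+3C_1$.
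\end{proof}

\section{Comparison with the Bergman norm}\label{sec:comparison}
In this section we estimate $\|p\|_\rho$ from below and from above by area integrals.

\begin{prop}\label{prop:lower}
For $\rho\in\M$ and every polynomial $p$ we have $\|p\|_{U_\rho}^2\le4\pi\|p\|_\rho^2$. In particular, $A^2(U_\rho)$ contains the polynomials.
\end{prop}
\begin{proof}
By monotone convergence we may assume that $\rho$ has compact support. We extend $\om$ to the lower half-plane by reflection. It is then holomorphic for large $|z|$, and \eqref{eq:generating} converges there.

For $w,w'$ above the graph of $v$ the Cauchy--Schwarz inequality gives $|G_\rho(w)-G_\rho(w')|\le|w-w'|$. Let $w$ and $w'$ tend to points of the graph. Since $G_\rho(w)=H(w)-w$ and $H$ is real on the graph, we find $|\psi(u)-\psi(u')-(u-u')|\le|u-u'|$. So $\psi$ is Lipschitz with constant $2$.

Let $\phi\in C_c^\infty(U_\rho)$ and $f(\zeta)=\int\phi(w)(\zeta-w)^{-1}dA(w)$. Then $f$ is smooth and $\bar\partial f=\pi\phi$. The Beurling transform is an isometry of $L^2(\C)$, so $\|\partial_yf\|_\C\le2\pi\|\phi\|_\C$. Write $p=q(J)1$. Using \eqref{eq:generating} on a large circle, and then moving the contour to the two sides of the real line, we obtain
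\[
\begin{split}
\int p\phi\,dA&=\frac1{2\pi i}\oint q(z)f(\om(z))\,dz\\
&=\frac1{2\pi i}\int q(\psi(u))\big(f(u-iv(u))-f(u+iv(u))\big)\,d\psi(u).
\end{split}
\]
By the Cauchy--Schwarz inequality the absolute value is at most
\[
\frac1{2\pi}\Big(\int2v\,|q\circ\psi|^2d\psi\Big)^{1/2}\Big(\iint_{|y|<v(u)}|\partial_yf|^2\,dy\,d\psi(u)\Big)^{1/2}.
\]
The first integral is $2\pi\|q\|_{L^2(\hat\rho)}^2=2\pi\|p\|_\rho^2$, and the second is at most $8\pi^2\|\phi\|_\C^2$. Taking the supremum over $\phi$ gives the result.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\rho\in\M$ have compact support, let $0\le\sigma\le\rho$, and set
\[
\theta(u)=\int\frac{d\sigma(x)}{(u-x)^2+v(u)^2},
\]
where $v$ corresponds to $\rho$. Then for every polynomial $p$,
\[
\|p\|_\sigma^2\le\frac4\pi\int_{U_\rho}\frac{|p(w)|^2}{(1-\theta(u))^3}\,dA(w).
\]
\end{prop}
\begin{proof}
Let $I=\{u\mid v(u)>0\}$ and $R=(u-x)^2+v(u)^2$. On $I$ we have $\int R^{-1}d\rho(x)=1$, so $v$ is smooth there. With $\beta=vv'$, differentiation gives
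\[
\int(u-x+\beta)R^{-2}d\rho(x)=0.
\]
Hence $\beta$ is bounded on $I$, and $v^2$ is Lipschitz on $\R$. Differentiating $\psi(u)=u+\int(u-x)R^{-1}d\rho(x)$ and using both identities, we find
\begin{equation}\label{eq:psi'}
\psi'=2(v^2+\beta^2)\int R^{-2}d\rho(x)\qquad\text{on }I.
\end{equation}
For real $x$ the function $(\om(z)-x)^{-1}$ is the Cauchy transform of a probability measure, by (M3). For $u\in I$ this measure has density $v/(\pi R)$ at $\psi(u)$. Therefore
\begin{equation}\label{eq:mass}
\int_{U_\rho}\frac{\psi'(u)}{R}\,dA(w)=\int_I\frac{2v\psi'}{R}\,du\le2\pi,\qquad x\in\R.
\end{equation}

For $x\in I$, hence for $\rho$-almost every $x$, define
\[
k_x(w)=\frac{u-x-iy}{(u-x)^2+\max(y^2,v(u)^2)}.
\]
This function is locally Lipschitz on $\C$, and it equals $(w-x)^{-1}$ outside $U_\rho$. On $U_\rho$ we have $|k_x|^2\le R^{-1}$ and
\[
\bar\partial k_x=\frac{v^2+iy(u-x)-(u-x-iy)\beta}{R^2},\qquad\text{so}\qquad|\bar\partial k_x|\le\frac{v+|\beta|}{R^{3/2}}.
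\]
Let $h\ge0$ with $\int h^2d\sigma=1$. By the Cauchy--Schwarz inequality, \eqref{eq:psi'} and \eqref{eq:mass},
\begin{equation}\label{eq:schur}
\int_{U_\rho}\Big(\int|\bar\partial k_x|\,h(x)\,d\sigma(x)\Big)^2dA\le\int_{U_\rho}\psi'(u)\int\frac{h(x)^2}R\,d\sigma(x)\,dA\le2\pi.
\end{equation}

The boundary of $U_\rho$ has area zero. So the contour integral for divided differences and Stokes' theorem give
\[
p[x_1,\dots,x_j]=\frac1\pi\sum_{l=1}^j\int_{U_\rho}p\;\bar\partial k_{x_l}\prod_{m\ne l}k_{x_m}\,dA.
\]
We pair this with a unit vector in $L^2(\sigma^{\otimes j})$. In the $l$th term we apply the Cauchy--Schwarz inequality in the variables $x_m$, $m\neq l$. This produces a factor $\theta(u)^{(j-1)/2}$ and a function $h(x_l)$ to which \eqref{eq:schur} applies. It follows that
\[
\int|p[x_1,\dots,x_j]|^2d\sigma^{\otimes j}\le\frac{2j^2}\pi\int_{U_\rho}|p|^2\theta^{j-1}dA.
\]
Now sum over $j$, using $\sum_{j\geq 1} j^2\theta^{j-1}\le2(1-\theta)^{-3}$.
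\end{proof}

\begin{cor}\label{cor:upper}
For $\rho\in\M$, $0<\eps<1$ and every polynomial $p$,
\[
\|p\|_{(1-\eps)\rho}^2\le\frac4{\pi\eps^3}\|p\|_{U_\rho}^2,\qquad\|p\|_\rho\le C\big\|\langle w\rangle^3p\big\|_{U_{\rho+\delta_0}}.
\]
\end{cor}
\begin{proof}
First let $\rho$ have compact support. For the pair $(1-\eps)\rho\le\rho$ we have $1-\theta=\eps$. For the pair $\rho\le\rho+\delta_0$ we have $1-\theta\ge(u^2+\rho(\R)+1)^{-1}$. In general we restrict $\rho$ to $[-n,n]$ and let $n\to\infty$.
\end{proof}

\section{Bounded point evaluations}\label{sec:evaluations}
In this section we show that a bound for point evaluations survives the removal of a polynomial weight, and also a small change of the set $U_\rho$.

\begin{Def}
The set $U=U_\rho$ has property \textup{(E)} if there is a constant $C$ such that $|p(w)|\le Ce^{C|w|}\|p\|_U$ for all polynomials $p$ and all $w\in\C$.
\end{Def}

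\begin{lemma}\label{lem:weight}
Let $U=U_\rho$. Suppose there are $C,r>0$ and an integer $m\ge0$ such that
\[
|p(z)|\le Ce^{C|z|}\Big(\big\|\langle w\rangle^mp\big\|_U+\max_{|w|\le r}|p(w)|\Big)
\]
for all polynomials $p$ and all $z\in\C$. Then $U$ has property \textup{(E)}.
\end{lemma}
\begin{proof}
Fix $\zeta\notin\overline U$, so that $\langle w\rangle\le C|w-\zeta|$ on $U$. Write $p=(w-\zeta)^mp_1+p_2$ with $\deg p_2<m$. The coefficients of $p_2$ and the number $\max_{|w|\le r}|p_1|$ are bounded by $C\max_{|w|\le r'}|p|$, where $r'=r+|\zeta|+1$. Applying the hypothesis to $p_1$, we see that it also holds with $m=0$, with $r'$ instead of $r$ and with a larger $C$.

If (E) fails, there are therefore polynomials $p_n$ with $\max_{|w|\le r'}|p_n|=1$ and $\|p_n\|_U\to0$. They are locally uniformly bounded, so a subsequence converges to a nonzero entire function. This function vanishes on the nonempty open set $U$, which is impossible.
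\end{proof}

\begin{prop}\label{prop:stability}
Let $\rho,\rho'\in\M$. Suppose there is a constant $C_0$ such that
\[
g_{\rho'}(w)\ge1-C_0/|w|\qquad\text{for all nonreal }w\in U_\rho\text{ with }|w|\ge C_0.
\]
If $U_\rho$ has property \textup{(E)}, then so does $U_{\rho'}$.
\end{prop}
\begin{proof}
Let $n$ be an integer with $|n|$ large. Let $U^n$ be the set of nonreal $w\in U_\rho$ with $n\le u<n+1$, and let $\sigma$ be the restriction of $\rho'$ to $[n-1,n+2]$. For $w\in U^n$,
\[
g_{\rho'}(w)-g_\sigma(w)\le\rho'\big(\{|x|\ge|n|/2\}\big)+Cn^{-2}\le Cn^{-2}.
\]
So there is a constant $C_1\geq 1$ such that $g_\sigma>1-\eps$ on $U^n$, where $\eps=C_1/|n|\le\frac12$. We may assume that $U^n$ is not empty. Then $\sigma\ne0$ and $U^n\subseteq U_{\sigma/(1-\eps)}$. The latter set lies in a disc $|w-n|\le r_0$, with $r_0$ independent of $n$.

Let $\|p\|_{U_\rho}=1$. By (E) and Cauchy's estimates on the circle $|w-n|=2r_0$, there is a Taylor polynomial $P$ of $p$ at $n$, of degree $k\le C|n|$, such that $|p-P|\le e^{-|n|}$ for $|w-n|\le r_0$. The sum defining the norm of $P$ has at most $k+1$ terms. So Proposition \ref{prop:lower} and Corollary \ref{cor:upper} give
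\[
\|P\|_{U^n}^2\le4\pi\|P\|_{\sigma/(1-\eps)}^2\le4\pi(1-\eps)^{-2k-2}\|P\|_{(1-\eps)\sigma}^2\le C|n|^3\|P\|_{U_\sigma}^2.
\]
Here we used that $k\eps$ is bounded. Since $U_\sigma\subseteq U_{\rho'}$, we obtain
\[
\|p\|_{U^n}^2\le C|n|^3\Big(\|p\|_{U_{\rho'}\cap\{|w-n|\le r_0\}}^2+e^{-2|n|}\Big).
\]
We sum over $|n|\ge n_0$, where $n_0$ is independent of $p$ and so large that the exponential terms contribute at most $\frac12$. Up to a null set, the remaining part of $U_\rho$ lies in a disc $|w|\le r$. By homogeneity we conclude that all polynomials satisfy
\[
\|p\|_{U_\rho}\le C\Big(\big\|\langle w\rangle^2p\big\|_{U_{\rho'}}+\max_{|w|\le r}|p(w)|\Big).
\]
The result now follows from Lemma \ref{lem:weight}.
\end{proof}

\section{The criterion for determinacy}\label{sec:criterion}
In this section we state the main result, derive its consequences for free convolutions, and then prove it.

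\begin{theorem}\label{thm:main}
For $\rho\in\M$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\hat\rho$ is indeterminate;
\item $U_\rho$ has property \textup{(E)};
\item for some $\zeta\notin\overline{U_\rho}$ we have $|p(\zeta)|\le C\|p\|_{U_\rho}$ for all polynomials $p$;
\item the polynomials are not dense in $A^2(U_\rho)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:convolution}
Let $\mu\in\M$ be a probability measure.
\begin{enumerate}[(i)]
\item Let $\tau\in\M$, and define $\rho\in\M$ by $G_\rho=G_\tau\circ F_\mu$. Then $\mu\boxplus\nu_\tau$ is determinate if and only if the polynomials are dense in $A^2(U_\rho)$. For $\nu_\tau$ itself we have $\rho=\tau$, and for $\mu\boxplus\ga_t$ we have $\rho=t\mu$.
\item Let $\mu\ne\delta_0$ be centered, let $z-F_\mu(z)=G_\sigma(z)$, and let $t>1$. Then $\mu^{\boxplus t}$ is determinate if and only if the polynomials are dense in $A^2(U_{(t-1)\sigma})$.
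\end{enumerate}
\end{cor}
\begin{proof}
(i) The measure $\rho$ exists by (M3). Let $\lambda=\mu\boxplus\nu_\tau$. From $F_\lambda^{-1}=F_\mu^{-1}+G_\tau$ we get $F_\lambda^{-1}\circ F_\mu=H$ near $i\infty$. By \eqref{eq:omega} and analytic continuation,
\[
G_\lambda(z)=G_\mu\big(z-G_{\hat\rho}(z)\big),\qquad G_{\hat\rho}(z)=G_\tau\big(F_\lambda(z)\big).
\]
In the first formula replace $\hat\rho$ by a different measure with the same moments. By (M3) the right hand side is then the Cauchy transform of a measure with the moments of $\lambda$. This measure is not $\lambda$, because $G_\mu$ is injective in truncated sectors. The second formula gives the converse in the same way. So $\lambda$ is determinate if and only if $\hat\rho$ is.

(ii) Let $\rho=(t-1)\sigma$ and $\lambda=\mu^{\boxplus t}$. Then $F_\lambda^{-1}(F_\mu(w))=tw+(1-t)F_\mu(w)=H(w)$. So $F_\lambda=F_\mu\circ\om_\rho$, and $z-F_\lambda(z)=\frac t{t-1}G_{\hat\rho}(z)$. Again $\lambda$ is determinate if and only if $\hat\rho$ is.
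\end{proof}

\begin{cor}\label{cor:variance}
Let $\mu\in\M$ be a probability measure, and let $\nu$ be a compactly supported, freely infinitely divisible measure with variance $t>0$. Then $\mu\boxplus\nu$ is determinate if and only if $\mu\boxplus\ga_t$ is determinate.
\end{cor}
\begin{proof}
We may assume $\nu=\nu_\tau$. Then $\tau(\R)=t$. Since $\varphi_\nu$ is holomorphic at infinity, $\tau$ is supported in some interval $[-M,M]$. For $\rho$ as in Corollary \ref{cor:convolution}(i) and nonreal $w$, taking imaginary parts gives
\begin{equation}\label{eq:grho}
g_\rho(w)=g_\mu(w)\int\frac{d\tau(x)}{|1-xG_\mu(w)|^2}.
\end{equation}
Splitting the integral for $G_\mu$ at $|x|=|w|/2$ we find
\[
|G_\mu(w)|\le\frac2{|w|}+\big(g_\mu(w)\,\mu(\{|x|>|w|/2\})\big)^{1/2}\le\frac C{|w|}\big(1+g_\mu(w)^{1/2}\big).
\]
Suppose that $tg_\mu(w)\le1$ or $g_\rho(w)\le1$. In both cases $tg_\mu(w)\le(1+M|G_\mu(w)|)^2$. For large $|w|$ it follows that $G_\mu(w)=O(1/|w|)$, and then \eqref{eq:grho} gives $g_\rho(w)=tg_\mu(w)(1+O(1/|w|))$. So Proposition \ref{prop:stability} applies to $\rho$ and $t\mu$ in both orders.
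\end{proof}

\begin{rem}
Let $P_n$ be the orthonormal polynomials for area measure on $U_\rho$. Condition (iii) says that $\sum_n|P_n(\zeta)|^2<\infty$. This is Hamburger's condition for indeterminacy, with a planar set in place of the measure.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $U=U_\rho$. Assume (i). By Proposition \ref{prop:alternative}(ii), Corollary \ref{cor:upper} and Lemma \ref{lem:weight}, the set $U_{\rho+\delta_0}$ has property (E). On this set $g_\rho(w)>1-|w|^{-2}$, so Proposition \ref{prop:stability} gives (ii).

Clearly (ii) implies (iii). It also implies that every limit of polynomials in $A^2(U)$ is the restriction of an entire function. For $\zeta\notin\overline U$ the function $e_\zeta(w)=(\zeta-w)^{-1}$ belongs to $A^2(U)$ and is not such a restriction. So (ii) implies (iv).

Now let $\hat\rho$ be determinate. We show that both (iii) and (iv) fail. Let $|\Im\zeta|>\rho(\R)^{1/2}$. The polynomials $r_n$ from Proposition \ref{prop:alternative}(i) satisfy $\|r_n\|_U\to0$ by Proposition \ref{prop:lower}. So the polynomials $(1-r_n)e_\zeta$ converge to $e_\zeta$ in $A^2(U)$. Note also that every point outside $U$ is the endpoint of an open vertical half-line in $\C\setminus\overline U$. In particular, every component of $\C\setminus\overline U$ contains such points $\zeta$.

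Suppose evaluation at $\zeta_0\notin\overline U$ is bounded, and represent it by $\phi\in A^2(U)$. Then $r_n(\zeta_0)\to0$, so
\[
\int_Ue_\zeta\bar\phi\,dA=\frac1{\zeta-\zeta_0}
\]
when $|\Im\zeta|$ is large. The left hand side is holomorphic on $\C\setminus\overline U$, while the right hand side has a pole at $\zeta_0$. So (iii) fails.

Finally, let $\phi\in A^2(U)$ be orthogonal to the polynomials, and set $f(\zeta)=\int_Ue_\zeta\bar\phi\,dA$. As the Cauchy transform of a function in $L^1\cap L^2$, the function $f$ is locally in $W^{1,2}$, has gradient in $L^2(\C)$, and satisfies $\bar\partial f=\pi\bar\phi$ on $U$. By analytic continuation $f$ vanishes on $\C\setminus\overline U$. Thus it is supported in a horizontal strip, and $f\in W^{1,2}(\C)$. A half-line in the plane is not thin at its endpoint, so $\C\setminus\overline U$ is not thin at any point of $\partial U$. The quasicontinuous representative of $f$ is finely continuous quasi-everywhere, and therefore it vanishes quasi-everywhere outside $U$. By the theorem of Havin and Bagby this means that $f$ is a $W^{1,2}$-limit of functions in $C_c^\infty(U)$, see \cite[Chapter 6 and Section 9.1]{AH}. Since $\phi$ is holomorphic,
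\[
\pi\|\phi\|_U^2=\int_U\phi\,\bar\partial f\,dA=0.
\]
So (iv) fails.
\end{proof}

\section{The critical time}\label{sec:time}
In this section we show that determinacy can depend on time. Property (E) passes to larger sets, and $U_{t\mu}$ increases with $t$. So every probability measure $\mu\in\M$ has a critical time $t_c(\mu)\in[0,\infty]$: the measures $\mu\boxplus\ga_t$ and $\nu_{t\mu}$ are determinate for $0<t<t_c(\mu)$ and indeterminate for $t>t_c(\mu)$. If $\mu$ has compact support, then $t_c(\mu)=\infty$. If $\mu$ is indeterminate, then $t_c(\mu)=0$, because free convolution with $\ga_t$ is injective and preserves equality of moments.

\begin{theorem}\label{thm:time}
For every $t_0\in(0,\infty)$ there is a determinate discrete probability measure $\mu\in\M$ with $t_c(\mu)=t_0$.
\end{theorem}

The moments of $\nu_\tau$ determine those of $\tau$. This gives the following consequence.

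\begin{cor}
For this $\mu$ the free convolution semigroup $(\nu_{t\mu})_{t>0}$ is determinate for $t<t_0$ and indeterminate for $t>t_0$. For $t>t_0$ the indeterminate moment problem of $\nu_{t\mu}$ has exactly one freely infinitely divisible solution.
\end{cor}

The proof of Theorem \ref{thm:time} takes several steps. We construct a union of discs on which the polynomials have no bounded evaluation at $0$, although they do have one after all radii are multiplied by a fixed number. The discs come in finite blocks. For Green functions and harmonic measure we refer to \cite{Ra}.

\subsection{A block of discs}
Let $\La=e^{30}$, and let $\al\ge10$ and $2\leq S<L$ be integers. We assume that $S$ exceeds a sufficiently large absolute constant. For $S\le s\le L$ set
\[
N_s=\al s,\qquad K_s=2^sN_s,\qquad X_s=\{\La^s(1+j/N_s)\mid j=0,\dots,N_s-1\},
\]
\[
A_s=\{w\mid\La^s/4<|w|<4\La^s\},\qquad\Gamma_s=\{w\mid|w|=\La^s/2\}.
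\]
Note that $2\le K_{s+1}/K_s\le3$. Define
\[
B(w)=\prod_{s=S}^L\prod_{x\in X_s}(1-w/x)^{2^s},\qquad V_s(w)=\frac1{N_s}\sum_{x\in X_s}\log|1-w/x|,
\]
and $h=\log|B|=\sum_sK_sV_s$. On $A_s$ we have $|V_{s-d}-30d|\le3$ and $|V_{s+d}|\le8\La^{-d}$ for $d\ge1$. Summing over $d$ we find that, on $A_s$,
\begin{equation}\label{eq:other}
8K_s\le h-K_sV_s\le64K_s\quad(s>S),\qquad|h-K_sV_s|\le K_s\quad(s=S).
\end{equation}

Let $x$ be the point of $X_s$ with index $j$, let $N=N_s$, and let $|w-x|\le\La^s/(2N)$. Then
\[
\frac{j!\,(N-1-j)!}{(4N)^{N-1}}\le\prod_{x'\in X_s,\,x'\ne x}|1-w/x'|\le1.
\]
Since $j!\,(N-1-j)!\ge2^{1-N}(N-1)!$ and $(N-1)!\ge e^{-N}N^{N-1}$, it follows that
\begin{equation}\label{eq:own}
-4N\le NV_s(w)-\log\big(|w-x|/\La^s\big)\le0.
\end{equation}
So on this disc
\[
2^{-s}h(w)=\log\big(|w-x|/\La^s\big)+Z_x(w),
\]
where $Z_x$ is harmonic, with values in $[4N,64N]$ if $s>S$ and in $[-5N,N]$ if $s=S$. We define
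\begin{equation}\label{eq:radii}
r_x=\La^s\exp\big(-\max(Z_x(x),4N)-2\big),\qquad\text{so that}\qquad\La^se^{-66N}\le r_x\le\La^se^{-4N}.
\end{equation}
For $|w-x|\le e^4r_x$, the gradient estimate for harmonic functions gives $|Z_x(w)-Z_x(x)|\le CN^2e^{-4N}\le1$.

Let $D_s$ and $E_s$ be the unions of the closed discs with centers $x\in X_s$ and radii $r_x$ and $e^4r_x$, respectively. The discs in $E_s$ are disjoint, and they lie in $A_s$, outside $\Gamma_s$. We have shown that
\begin{equation}\label{eq:levels}
h\le-2^s\ \text{ on }D_s,\qquad h\ge2^s\ \text{ on }\partial E_s\ \ (s>S),\qquad h\ge-71K_S\ \text{ on }\partial E_S.
\end{equation}

\begin{lemma}\label{lem:hitting}
There is an absolute constant $c\in(0,1)$ such that planar Brownian motion started on $\Gamma_s$ hits $E_s$ before leaving $A_s$ with probability at least $c$.
\end{lemma}
\begin{proof}
Let $P$ be the average of the Green functions of $A_s$ with poles at the points of $X_s$. By scale invariance and compactness, $P\ge c_1$ on $\Gamma_s$ for an absolute constant $c_1>0$. The Green function with pole at $x$ is at most $\log(8\La^s/|w-x|)$, so $P\le3-V_s$. By \eqref{eq:own} and \eqref{eq:radii} we have $V_s\ge-70$ on $\partial E_s$. Hence $P/73$ is a lower bound for the hitting probability.
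\end{proof}

\begin{lemma}\label{lem:green}
Let $E=\bigcup_{s=S}^LE_s$, and let $\eta$ be the Green function of the complement of $E$ with pole at infinity. For fixed $\al$ and $S$ we have $\eta(0)\deg B\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Let $\Phi=\eta\deg B$ and $\tilde h=h+72K_S$. The function $\tilde h-\Phi$ is bounded and harmonic outside $E$, and by \eqref{eq:levels} it is positive on $\partial E$. So $0\le\Phi<\tilde h$ outside $E$. Let $m_s\le1$ be the supremum of $\Phi/\tilde h$ on $\{|w|\le\La^s/2\}\setminus E$.

Let $S<s\le L$. The function $m_{s+1}\tilde h-\Phi$ is nonnegative and harmonic on $A_s\setminus E_s$, and it is at least $2^sm_{s+1}$ on $\partial E_s$. By Lemma \ref{lem:hitting} it is at least $c\,2^sm_{s+1}$ on $\Gamma_s$. By \eqref{eq:other} we have $\tilde h\le137K_s$ on $\Gamma_s$. Therefore
\[
\Phi\le m_{s+1}\Big(1-\frac c{137\al s}\Big)\tilde h
\]
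on $\Gamma_s$. Since $\Phi=0$ on $\partial E$, this also holds inside $\Gamma_s$. So $m_s\le m_{s+1}(1-c/(137\al s))$, and
\[
\Phi(0)\le72K_S\prod_{s=S+1}^L\Big(1-\frac c{137\al s}\Big).
\]
The product tends to $0$ because the harmonic series diverges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:time}}
We construct inductively blocks with parameters $\al_n,S_n,L_n$, and polynomials $p_n$ of strictly increasing degrees $d_n$, starting from $p_0=1$. For the $n$th block we denote the polynomial by $B_n$, the Green function by $\eta_n$, and the unions of the small and the large discs by $D^n$ and $E^n$.

At step $n$ we set $\al_n=10(d_{n-1}+1)$. The earlier discs form a compact subset of the open right half-plane. So we can choose a polynomial $q_n$ of the form $(1-w/M)^k$, with $k>d_{n-1}$, such that $|q_n|\le2^{-n}$ on $D^1\cup\dots\cup D^{n-1}$. Next we take $S_n$ larger than all earlier $L_m$, and so large that the following conditions hold for every choice of $L_n$. The sums are over the centers $x\in X_s$ of the new block.
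\begin{enumerate}[(a)]
\item $|B_n|\le2$ on $D^1\cup\dots\cup D^{n-1}$.
\item $|q_n|\le2^{-n}\exp(2^s)$ on $A_s$ for all $s\ge S_n$.
\item $\sum r_x^2\,x^{2d_{n-1}}\le2^{-n}$, and $\|p_l\|_{D^n}^2\le2^{-n}$ for $0\le l<n$.
\item $\sum r_x^2\,(2N_s/\La^s)^2\le2^{-n}$.
\item $\eta_{n-1}\ge S_n$ on $\Gamma_{S_n}$, if $n\ge2$.
\end{enumerate}
For (a) we use that $\sum_{s\ge S}K_s\La^{-s}\to0$ as $S\to\infty$. Condition (b) is clear. Conditions (c) and (d) follow from \eqref{eq:radii}, which gives $r_x^2\La^{2sd_{n-1}}\le e^{-20s}$ and $r_x/\La^s\le e^{-4N_s}$. For (e) we use $\eta_{n-1}(w)=\log|w|+O(1)$. Finally we set $p_n=q_nB_n$, and by Lemma \ref{lem:green} we choose $L_n$ such that
\begin{equation}\label{eq:choice}
\al_{n+1}\,\eta_n(0)=10(d_n+1)\,\eta_n(0)\le2^{-n}.
\end{equation}

Let $\rho=\sum r_x^2\delta_x$, where the sum is over the centers of all blocks. By (c), $\rho\in\M$ and $\rho(\R)\le1$.

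We first show that $U_{\rho/2}$ does not have property (E). The open discs $|w-x|<\La^s/(2N_s)$ are disjoint. So, by (d), at a point outside $\bigcup_nD^n$ all atoms but one contribute at most $1$ to $g_\rho$ in total, and the remaining atom also contributes at most $1$. Hence $U_{\rho/2}\subseteq\bigcup_nD^n$. By (a), (b) and \eqref{eq:levels} we have $|p_n|\le2^{1-n}$ on $D^1\cup\dots\cup D^n$. Together with (c) this gives $\|p_n\|_{U_{\rho/2}}\to0$, while $p_n(0)=1$.

Next we show that $U=U_{4e^8\rho}$ satisfies condition (iii) of Theorem \ref{thm:main} with $\zeta=0$. All centers are at least $\La^2$, so $0\notin\overline U$. Let $\|p\|_U\le1$. The set $U$ contains the discs $|w-x|<2e^4r_x$. By the mean value inequality and \eqref{eq:radii}, we have $\log^+|p|\le66N_s$ on $E_s$.

Let $\pi_s$ be the probability that Brownian motion started at $0$ first hits $E^1\cup\dots\cup E^n$ in $E_s$. The Green function of the complement of this union is at most $\eta_n$. So the maximum principle gives
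\begin{equation}\label{eq:szego}
\log^+|p(0)|\le66\sum_sN_s\pi_s+\eta_n(0)\deg p.
\end{equation}
Let $s$ belong to the $m$th block, where $2\le m\le n$. A path that ends in $E_s$ must first reach $\Gamma_{S_m}$ without hitting $E^{m-1}$. By (e) this has probability at most $\eta_{m-1}(0)/S_m$. It must then go from $\Gamma_i$ to $\Gamma_{i+1}$ without hitting $E_i$, for $S_m\le i<s$. By Lemma \ref{lem:hitting} and the strong Markov property,
\[
\pi_s\le\frac{\eta_{m-1}(0)}{S_m}(1-c)^{s-S_m}.
\]
So the $m$th block contributes at most $C\al_m\eta_{m-1}(0)$ to the sum in \eqref{eq:szego}, with an absolute constant $C$. By \eqref{eq:choice} these contributions are summable, and the first block contributes at most $\al_1L_1$. Letting $n\to\infty$ in \eqref{eq:szego} we obtain $|p(0)|\le C$.

By Theorem \ref{thm:main}, the probability measure $\mu=\rho/\rho(\R)$ satisfies
\[
\tfrac12\rho(\R)\le t_c(\mu)\le4e^8\rho(\R).
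\]
It is determinate because $t_c(\mu)>0$. The dilation $x\mapsto ax$ multiplies the critical time by $a^2$, so every value $t_0\in(0,\infty)$ occurs.\qed

\end{document}
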